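\documentclass[12pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\des}{des}

\title{Antichain polynomials of minuscule posets\\ beyond the palindromic case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a connected minuscule poset. Chen, Dong and Tang proved that the antichain polynomial of $[k]\times P$ is real-rooted whenever it is palindromic.
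We show that its zeros are simple and negative whenever $k\le2$ or $P$ has width at most two.
This range contains every palindromic case, and it is the largest possible in terms of $k$ and the width.
The main tool is a Rodrigues-type formula that treats the minuscule posets of width two uniformly.
For $[k]\times[m]\times[n]$ with $3\le k\le m\le n$, we prove that non-real zeros occur if $n\le k+m-3$, and that log-concavity fails if $n\ge k+m-3$ and $km\ge20(n+3)\log(n+3)$.
Hence almost all products of three chains have non-real zeros, and asymptotically at least half of them violate the log-concavity conjecture of Ding and Dong.
\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{antichain polynomial} of a finite poset $P$ is
\[
\cN_P(x)=\sum_{A}x^{|A|},
\]
where $A$ runs over the subsets of $P$ containing no two comparable elements. Its degree $w(P)$ is the \emph{width} of $P$.
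A polynomial $\sum_{j=0}^dc_jx^j$ with positive coefficients is called \emph{palindromic} if $c_j=c_{d-j}$ for all $j$, \emph{log-concave} if $c_j^2\ge c_{j-1}c_{j+1}$ for all $j$, and \emph{real-rooted} if it has no non-real zero. By Newton's inequalities, the last property implies the second.

MacMahon's box formula counts the antichains in a product of three chains. Proctor~\cite{Pr} extended it to $[k]\times P$, where $P$ is a connected minuscule poset, that is, one of
\[
[m]\times[n],\qquad H_n=\{(i,j):1\le i\le j\le n\},\qquad K_n=[n]\oplus([1]\sqcup[1])\oplus[n],
\]
\[
E_6=J^2([2]\times[3]),\qquad E_7=J^3([2]\times[3]).
\]
Here $J$ denotes the lattice of order ideals. The widths are $\min(m,n)$, $\lceil n/2\rceil$, $2$, $2$ and $3$.
If $\rk$ is the rank function of $P$, starting at $1$, then~\cite[Theorem~6]{Pr}
\begin{equation}\label{eq:proctor}
\cN_{[k]\times P}(1)=\prod_{p\in P}\frac{k+\rk(p)}{\rk(p)}.
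\end{equation}

Ding and Dong~\cite{DD} studied the refinement by size and conjectured that $\cN_{[k]\times P}$ is $\gamma$-positive when it is palindromic. Chen, Dong and Tang recently proved a stronger statement.

\begin{thm}[{\cite[Theorem~1.2]{CDT}}]\label{thm:CDT}
For a connected minuscule poset $P$, every palindromic polynomial $\cN_{[k]\times P}(x)$ has only negative zeros.
\end{thm}

Palindromicity is rare. Apart from $k=1$ and rectangles, it holds only for $[2n+1]\times K_n$ and for six further pairs $(k,P)$.
Without this assumption, real-rootedness was known for $k=1$, and for products of three chains with a side of length two, by Jiang~\cite{Ji} and independently by~\cite{CDT}. Ding and Ding~\cite{DiDi} extended the latter result to two-row Ferrers shapes.
Our main theorem is the following.

\begin{thm}\label{thm:main}
Let $k$ and $w$ be positive integers.
\begin{enumerate}[label=\textup{(\roman*)}]
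\item If $k\le2$ or $w\le2$, then for every connected minuscule poset $P$ of width $w$, all zeros of $\cN_{[k]\times P}(x)$ are simple and negative.
\item If $k\ge3$ and $w\ge3$, then for some connected minuscule poset $P$ of width $w$, the polynomial $\cN_{[k]\times P}(x)$ has a non-real zero.
\end{enumerate}
\end{thm}

Every palindromic case listed in~\cite[Theorems~3.14, 4.14 and~5.1]{CDT} has $k\le2$ or $w(P)\le2$, so part~(i) contains Theorem~\ref{thm:CDT}.
It adds $[k]\times K_n$, $[k]\times H_4$ and $[k]\times E_6$ for all $k$, as well as $[2]\times H_n$ and $[2]\times E_7$.
The proof rests on explicit formulas (Theorems~\ref{thm:rodrigues} and~\ref{thm:Hn}).

Ding and Dong observed that $[3]\times[3]\times[3]$ has non-real zeros, and Jiang~\cite[Section~7]{Ji} asked which boxes with all sides at least $3$ are real-rooted.
Ding and Dong also conjectured that $\cN_P$ is log-concave for every connected Peck poset $P$. This was disproved in~\cite{CDT} with ordinal sums, which left the case of $[k]\times P$ with $P$ minuscule open. The next theorem addresses both questions.

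\begin{thm}\label{thm:boxes}
Let $3\le k\le m\le n$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $n\le k+m-3$, then $\cN_{[k]\times[m]\times[n]}(x)$ has a non-real zero.
\item If $n\ge k+m-3$ and $km\ge20(n+3)\log(n+3)$, then $\cN_{[k]\times[m]\times[n]}(x)$ is not log-concave.
\end{enumerate}
\end{thm}

Taking $P=[w]\times[k+w-3]$ in part~(i) gives Theorem~\ref{thm:main}(ii). We also obtain the following count.

\begin{cor}\label{cor:density}
Among the $M^3$ boxes with sides at most $M$, only $O(M^2\log^2M)$ have a real-rooted antichain polynomial, and at least $(\frac12-o(1))M^3$ have one that is not log-concave.
\end{cor}

It is natural to guess that $\cN_{[k]\times P}$ is real-rooted only if $k\le2$ or $w(P)\le2$. This is false: $[3]\times[3]\times[n]$ is real-rooted for all large $n$ (Proposition~\ref{prop:33n}).
We do not obtain a classification of individual pairs $(k,P)$. The cases left undecided are the remaining boxes, and $H_n$ ($n\ge5$) and $E_7$ with $k\ge3$.

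Section~\ref{sec:width} expresses $\cN_{[k]\times P}$ through the descent polynomial of $P$ when $P$ has width at most two.
Section~\ref{sec:real} proves Theorem~\ref{thm:main}(i).
Section~\ref{sec:boxes} proves Theorem~\ref{thm:boxes}, using a shadow classification established in Appendix~\ref{app}.

\section{A coefficient formula for posets of width two}\label{sec:width}

Let $\Omega^\circ_A(k)$ be the number of strictly order-preserving maps from a poset $A$ to $[k]$. An antichain of $[k]\times P$ is the graph of a strictly order-reversing map from a subset of $P$ to $[k]$. Hence, as noted in~\cite[Section~3.3]{CDT},
\begin{equation}\label{eq:strict}
\cN_{[k]\times P}(x)=\sum_{A\subseteq P}\Omega_A^\circ(k)\,x^{|A|}.
\end{equation}
Give $A$ a natural labeling and put $h_A(t)=\sum_\tau t^{\des(\tau)}$, summed over the linear extensions $\tau$ of $A$. By Stanley's theory of $P$-partitions~\cite[Section~3.15]{St}, $h_A$ is independent of the labeling, and
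\begin{equation}\label{eq:stanley}
\Omega_A^\circ(k)=\sum_\tau\binom{k+\des(\tau)}{|A|}.
\end{equation}

Suppose that $P$ is the disjoint union of two chains $a_1<a_2<\cdots$ and $b_1<b_2<\cdots$, with any relations between them. A \emph{placement} is a set of incomparable pairs $(a_i,b_j)$ that can be listed with both indices strictly increasing. The next lemma is due to Alexandersson and Jal~\cite{AJ}; we include the short proof.

\begin{lem}\label{lem:rook}
We have $h_P(t)=\sum_Rt^{|R|}$, where $R$ runs over the placements of $P$.
\end{lem}

\begin{proof}
Put $\ell_i=|\{j:b_j<a_i\}|$ and $u_i=|\{j:b_j\not>a_i\}|$. Both sequences increase weakly, and $a_i$ is incomparable with $b_j$ exactly when $\ell_i<j\le u_i$.
Record a linear extension by the number $\lambda_i$ of $b$'s preceding $a_i$, with $\lambda_0=0$. This gives all weakly increasing sequences with $\ell_i\le\lambda_i\le u_i$.

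Label $P$ by the extension $\lambda=\ell$. A descent is then an adjacent incomparable pair $b_ja_i$, which means $j=\lambda_i>\max(\lambda_{i-1},\ell_i)$. These pairs form a placement $R$. Conversely, each $R$ comes from exactly one sequence: $\lambda_i$ is the largest of $\ell_i$ and the indices $j$ with $(a_{i'},b_j)\in R$ for some $i'\le i$.
\end{proof}

\begin{thm}\label{thm:width}
Let $P$ be a poset with $N$ elements and width at most two, and write $h_P(t)=\sum_ih_it^i$. Then
\begin{equation}\label{eq:coef}
[x^j]\,\cN_{[k]\times P}(x)=\sum_ih_i\binom{N-2i}{j-2i}\binom{k+i}{j}.
\end{equation}
Equivalently, with $y=1-t+xt$,
\begin{equation}\label{eq:gf}
\sum_{k\ge0}\cN_{[k]\times P}(x)\,t^k=\frac{y^N}{(1-t)^{N+1}}\,h_P\!\left(\frac{x^2t}{y^2}\right).
\end{equation}
\end{thm}

\begin{proof}
Split $P$ into two chains by Dilworth's theorem. The placements of a subposet $A$ are the placements of $P$ whose elements lie in $A$. A placement with $i$ pairs has $2i$ elements, so it lies in $\binom{N-2i}{j-2i}$ subsets of size $j$. Now \eqref{eq:strict}, \eqref{eq:stanley} and Lemma~\ref{lem:rook} give \eqref{eq:coef}. To get \eqref{eq:gf}, use $\sum_k\binom{k+i}jt^k=t^{j-i}(1-t)^{-j-1}$ for $j\ge i$, and the binomial theorem.
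\end{proof}

Langner and Witek~\cite[Theorem~3]{LW} give an expansion like \eqref{eq:coef} for every poset, with $2i$ replaced by a second statistic on linear extensions. The point here is that $h_P$ alone suffices in width two.

\section{Real-rootedness}\label{sec:real}

Write $(a)_j=a(a+1)\cdots(a+j-1)$ and $F(a,b;c;x)=\sum_j\frac{(a)_j(b)_j}{(c)_jj!}x^j$. We use three classical facts.
First, for integers $0\le a\le b$ and $\nu\ge0$, the polynomial $F(-a,-b;\nu+1;x)$ is a multiple of $(1-x)^aP_a^{(\nu,b-a)}(\frac{1+x}{1-x})$, where $P_a^{(\nu,b-a)}$ is a Jacobi polynomial. It therefore has $a$ simple negative zeros~\cite[Theorem~3.3.1]{Sz}.
Second, Euler's transformation states that
\[
F(a,b;c;x)=(1-x)^{c-a-b}F(c-a,c-b;c;x).
\]
Third, Meixner's bilinear formula~\cite[Section~2.5.2]{Er} states that, with $y=1-t+xt$,
\begin{equation}\label{eq:meixner}
\sum_{k\ge0}\frac{(c)_k}{k!}F(-k,a;c;x)F(-k,b;c;x)\,t^k
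=\frac{(1-t)^{a+b-c}}{y^{a+b}}\,F\!\left(a,b;c;\frac{x^2t}{y^2}\right).
\end{equation}

\subsection{A Rodrigues-type formula}

The connected minuscule posets of width two are $[2]\times[m]$, $K_n$ (including $H_3\cong K_2$), $H_4$ and $E_6$. Each has $2m$ elements, whose ranks are $1,\dots,m+\nu$ together with $\nu+1,\dots,m$, for the following parameters:
\[
\begin{array}{c|cccc}
P&[2]\times[m]&K_n&H_4&E_6\\ \hline
(\nu,m)&(1,m)&(n,n+1)&(2,5)&(3,8)
\end{array}
\]
By \eqref{eq:proctor}, $\sum_k\cN_{[k]\times P}(1)t^k=F(m+\nu+1,m+1;\nu+1;t)$. Comparing with \eqref{eq:gf} at $x=1$ and applying Euler's transformation, we find
\begin{equation}\label{eq:h}
h_P(t)=F(-m,\nu-m;\nu+1;t).
\end{equation}
Put $\Phi_k=F(-k,-m;\nu+1;x)$ and $\Psi_k=F(-k,\nu-m;\nu+1;x)$.

\begin{thm}\label{thm:rodrigues}
Let $P$ be a connected minuscule poset of width two, and let $k\ge\nu$. Then
\begin{equation}\label{eq:rodrigues}
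\cN_{[k]\times P}(x)=\frac{(1-x)^{k+m+\nu+1}}{\nu!}\,\frac{d^\nu}{dx^\nu}
\left(\frac{x^\nu\,\Phi_{k-\nu}\Psi_k}{(1-x)^{k+m+1}}\right).
\end{equation}
\end{thm}

\begin{proof}
By \eqref{eq:h}, the series \eqref{eq:gf} is $y^\nu$ times the right side of \eqref{eq:meixner} with $(a,b,c)=(-m,\nu-m,\nu+1)$. Since $y=1+(x-1)t$, the coefficient of $t^k$ is
\begin{equation}\label{eq:diff}
\cN_{[k]\times P}(x)=\sum_{j=0}^\nu\binom\nu j(x-1)^j\binom{k+\nu-j}{\nu}\Phi_{k-j}\Psi_{k-j}.
\end{equation}
Let $\theta=x\frac d{dx}$. The operator $\frac{d^\nu}{dx^\nu}x^\nu$ equals $(\theta+1)_\nu$. The Chu--Vandermonde identity, applied to monomials, shows that for power series $f$ and $g$,
\[
(\theta+1)_\nu(fg)=\sum_{j=0}^\nu\binom\nu j\,\bigl[(\theta+k+1)_{\nu-j}f\bigr]\,\bigl[(\theta-k)_jg\bigr].
\]
Take $g=\Psi_k$ and $f=(1-x)^{-k-m-1}\Phi_{k-\nu}=F(k+1,m+\nu+1;\nu+1;x)$.
From $(\theta+a)_jF(a,b;c;x)=(a)_jF(a+j,b;c;x)$ and Euler's transformation we get
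\[
(\theta+k+1)_{\nu-j}f=\frac{(k+1)_{\nu-j}\,\Phi_{k-j}}{(1-x)^{k+m+\nu+1-j}},
\qquad
(\theta-k)_jg=(-k)_j\Psi_{k-j}.
\]
Finally, $(k+1)_{\nu-j}(-k)_j=(-1)^j\nu!\binom{k+\nu-j}\nu$. So the right sides of \eqref{eq:rodrigues} and \eqref{eq:diff} agree.
\end{proof}

\subsection{Minuscule posets of width at most two}

\begin{thm}\label{thm:w2}
If $P$ is a connected minuscule poset with $w(P)\le2$, then $\cN_{[k]\times P}(x)$ has only simple negative zeros for every $k\ge1$.
\end{thm}

\begin{proof}
If $P=[N]$, then \eqref{eq:coef} gives $F(-k,-N;1;x)$, and we are done. Assume $w(P)=2$.

\smallskip\noindent\emph{Case 1. $k\ge\nu$.}
Put $G_0=\Phi_{k-\nu}\Psi_k$. Its zeros are negative and at most double, and $\deg G_0\le k+m-2\nu$. For $1\le j\le\nu$, define $G_j$ by
\[
\frac d{dx}\,\frac{x^jG_{j-1}}{(1-x)^{k+m+j}}=\frac{x^{j-1}G_j}{(1-x)^{k+m+j+1}}.
\]
Then $G_j$ is a polynomial of degree at most $\deg G_{j-1}+1$ with $G_j(0)\ne0$. This step applies $\theta+j$, so $G_\nu=\nu!\,\cN_{[k]\times P}$ by Theorem~\ref{thm:rodrigues}.

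Since $\deg G_{j-1}<k+m$, the function being differentiated vanishes at $0$ and tends to $0$ at $-\infty$. Suppose that all zeros of $G_{j-1}$ are negative and that $s$ of them are distinct. Rolle's theorem gives a zero of $G_j$ in each of the $s+1$ open intervals into which they divide $(-\infty,0)$. Also, a zero of $G_{j-1}$ of multiplicity $\mu$ is a zero of $G_j$ of multiplicity $\mu-1$. This accounts for $\deg G_{j-1}+1$ zeros. Hence there are no others, and the new ones are simple. By induction, $G_1,\dots,G_\nu$ have only simple negative zeros.

\smallskip\noindent\emph{Case 2. $P=K_n$ and $k<n$.}
Here $h_P=1+t$. Put $p=2n+1$ and $G=F(-k,-p;1;x)$. Then
\[
\cN_{[k]\times K_n}(x)=\Bigl(1+\frac{2kx}{p+1}\Bigr)G+\frac{p-1}{p(p+1)}\,x(1-x)G'.
\]
Indeed, the constant terms agree, and after subtracting $G$ both sides have $\frac1{i+1}\binom pi\binom ki\bigl(k-i+\frac{i(k+1)}p\bigr)$ as the coefficient of $x^{i+1}$, by \eqref{eq:coef}.
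Let $0>\xi_1>\cdots>\xi_k$ be the zeros of $G$. The identity shows that $\cN_{[k]\times K_n}(\xi_i)$ has sign $(-1)^i$. The polynomial is positive at $0$ and has degree $k+1$, so it has sign $(-1)^{k+1}$ near $-\infty$. It therefore has $k+1$ distinct negative zeros.

\smallskip\noindent\emph{Case 3. The remaining pairs.}
These are $(1,H_4)$, $(1,E_6)$ and $(2,E_6)$. By \eqref{eq:coef} and \eqref{eq:h}, the polynomials are
\[
1+10x+5x^2,\qquad 1+16x+10x^2,\qquad 1+32x+150x^2+140x^3+28x^4.
\]
The quadratics have positive discriminant. The quartic alternates in sign at $0,-\frac1{10},-1,-2,-\infty$.
\end{proof}

\subsection{The family \texorpdfstring{$[2]\times H_n$}{[2] x Hn}}

\begin{thm}\label{thm:Hn}
For all $n\ge1$, we have $\cN_{[2]\times H_n}(x)=\sum_j\binom nj\binom{n+1}jx^j$.
\end{thm}

\begin{proof}
The upper layer of an antichain generates an ideal $I$ of $H_n$, and the lower layer generates a filter $H_n\setminus I'$. This is a bijection onto the pairs of ideals $I\subseteq I'$. The antichain has size $|\max I|+|\min(H_n\setminus I')|$.

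The row lengths of an ideal form a strict partition with parts at most $n$. Encode it by the word in $\{U,D\}^n$ with $U$ in position $n+1-\lambda$ for each part $\lambda$. Let $p$ and $q$ be the words of $I$ and $I'$. The size of the antichain is then the number of factors $UD$ in $pD$ plus the number of factors $DU$ in $qU$.

Call the step $(p_i,q_i)$ \emph{opening} if it is $(D,U)$, \emph{closing} if it is $(U,D)$, and \emph{level} otherwise. Then $I\subseteq I'$ means that no prefix has more closing than opening steps. Add an opening step at each end, and give two consecutive steps the weight $x^e$, where $e=[p_ip_{i+1}=UD]+[q_iq_{i+1}=DU]$. The product of these weights is $x$ raised to the size of the antichain.

Let $t$ mark the original steps. A nonempty run of level steps has generating function $2t/u$, where $u=1-(1+x)t$. It gains a factor $x$ if it follows a closing step, and a factor $x$ if it precedes an opening step. Put $\alpha=1+2xt/u$ and $\beta=1+2t/u$. After summing over the possibly empty run between them, two successive non-level steps have weight
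\[
\alpha\ \text{ (same kind)},\qquad \beta\ \text{ (opening, closing)},\qquad x^2\beta\ \text{ (closing, opening)}.
\]

Let $E$ and $K$ count the sequences consisting of an opening step, a Dyck word, and one last step, which is closing for $E$ and opening for $K$. The two outer steps are not marked by $t$. Splitting off the last prime factor of the Dyck word gives
\[
E=\beta+\alpha t^2KE,\qquad K=\alpha+x^2\beta t^2KE.
\]
Eliminating $E$ and substituting for $\alpha$ and $\beta$, we obtain
\[
\frac1{tK}+tK=\frac{1+t^2(\alpha^2-x^2\beta^2)}{\alpha t}=2+\frac\Lambda t,
\qquad \Lambda=1-2(1+x)t+(1-x)^2t^2.
\]
Cutting at the unmatched opening steps shows that $W=\sum_{n\ge0}\cN_{[2]\times H_n}(x)t^n$ equals $K/(1-tK)$. The last display therefore says that $W(1+tW)=1/\Lambda$, and so
\[
1+2tW=\bigl(1+(1-x)t\bigr)\Lambda^{-1/2}.
\]
The generating function of the Legendre polynomials gives $\Lambda^{-1/2}=\sum_{n,j}\binom nj^2x^jt^n$. Hence
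\[
[t^nx^j]\,W=\frac12\left(\binom{n+1}j^2+\binom nj^2-\binom n{j-1}^2\right)=\binom nj\binom{n+1}j.\qedhere
\]
\end{proof}

\subsection{The remaining minuscule posets}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
By Theorem~\ref{thm:w2}, we may assume $k\le2$. For a rectangle $P$, permute the three factors and apply Theorem~\ref{thm:w2} again. The zeros of $\cN_{H_n}$ are simple and negative by~\cite[Proposition~4.15]{CDT}, and $\cN_{[2]\times H_n}=F(-n,-n-1;1;x)$ by Theorem~\ref{thm:Hn}.

Only $E_7$ is left. By~\cite{DD}, $\cN_{E_7}=1+27x+27x^2+x^3=(1+x)(1+26x+x^2)$, which settles $k=1$.
Let $c_j=[x^j]\cN_{[2]\times E_7}$, and let $\iota(A)$ count the incomparable pairs in $A$.
For $|A|=2$ we have $\Omega^\circ_A(2)=1+3\iota(A)$. For $|A|=3$ we have $\Omega_A^\circ(2)=\iota(A)$, unless $A$ is an antichain, when it is $\iota(A)+5$. So \eqref{eq:strict} gives
\[
c_1=54,\qquad c_2=\tbinom{27}2+3\cdot27=432,\qquad c_3=25\cdot27+5=680.
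\]
In an antichain of size at least five, one layer is the middle rank of $E_7$, and the other lies strictly on one prescribed side of that rank. The twelve elements on either side form a poset of width two with eight incomparable pairs, as the Hasse diagram shows. Hence $c_5=16$ and $c_6=0$. The total is $1463$ by \eqref{eq:proctor}, so
\[
\cN_{[2]\times E_7}(x)=1+54x+432x^2+680x^3+280x^4+16x^5.
\]
This polynomial alternates in sign at $0,-\frac1{10},-\frac12,-1,-5,-\infty$.
\end{proof}

\section{Products of three chains}\label{sec:boxes}

In this section $c_j$ denotes the coefficient of $x^j$ in the antichain polynomial of the box, and $e_i$ denotes a unit vector.

\subsection{The case \texorpdfstring{$n\le k+m-3$}{n at most k+m-3}}

We compare antichains with a middle level and push them towards it, following~\cite[Section~2]{CDT}. That paper computes the second coefficient from the top when the maximum antichain is unique. We also need the other parity, and the third coefficient.

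Let $P=[n_1]\times[n_2]\times[n_3]$, where any two sides add up to at least the third plus $3$. There are $\eps\in\{0,1\}$ and positive integers $a_1,a_2,a_3$ such that $n_i=\sigma-a_i+1+\eps$, where $\sigma=a_1+a_2+a_3$. Put
\[
\pi=a_1a_2+a_1a_3+a_2a_3,\qquad \rho=a_1^2+a_2^2+a_3^2\ge\pi,\qquad r=\sigma+3+\eps.
\]
Let $P_t$ be the set of points with coordinate sum $t$, and let $L=P_r$. The self-duality of $P$ exchanges $P_r$ and $P_{r+\eps}$. For $3\le t\le r$, inclusion--exclusion gives $|P_t|=\binom{t-1}2-\sum_i\binom{\max(0,\,t-1-n_i)}2$. These numbers increase strictly, and
\[
d:=|L|=\pi+\sigma+1+\eps(\sigma+2),\qquad |P_{r-1}|=d-1-\eps.
\]

The \emph{upper faces} are $\Pi_i^+=\{p:p_i=n_i\}$ and the \emph{lower faces} are $\Pi_i^-=\{p:p_i=1\}$.
For $t\le r+\eps$, the set $P_t\cap\Pi_i^+$ is a row of $\max(0,a_i+1+t-r)$ points, none of which lies on another upper face.
Dually, for $t\ge r$, the set $P_t\cap\Pi_i^-$ is a row of $\max(0,a_i+1+\eps+r-t)$ points, none of which lies on another lower face.
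A \emph{segment} is a nonempty set of consecutive points in one of these rows.

Write $\nabla$ and $\Delta$ for upper and lower shadows. For $t<r+\eps$, the map $\nabla$ is a bijection from the segments of $P_t\cap\Pi_i^+$ onto the segments of $P_{t+1}\cap\Pi_i^+$ with at least two points, and it adds one point. The dual statement holds for $\Delta$.

\begin{lem}\label{lem:shadow}
Let $r-1\le t<r+\eps$, and let $S\subseteq P_t$ be nonempty. Then $|\nabla S|>|S|$ unless $S=P_r$. If $|\nabla S|=|S|+1$, then one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $S$ is a segment on an upper face;
\item $\eps=0$ and $S=P_{r-1}$;
\item $t=r$, and $P_r\setminus S$ is a single point or the lower shadow of a segment of some $P_{r+1}\cap\Pi_i^-$.
\end{enumerate}
\end{lem}

\begin{proof}
See Appendix~\ref{app}.
\end{proof}

Call the six rows $L\cap\Pi_i^\pm$ the \emph{sides} of $L$. A \emph{bar} is a segment of a side with at least two points. The number of bars is
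\[
b=\sum_i\binom{a_i+1}2+\sum_i\binom{a_i+1+\eps}2=\rho+\sigma+\eps(\sigma+3).
\]
Put $z=d+b$.

\begin{prop}\label{prop:first}
The polynomial $\cN_P$ has degree $d$, and $c_d=1+\eps$. Moreover, $c_{d-1}=z+2$ if $\eps=0$, and $c_{d-1}\le2z$ if $\eps=1$.
\end{prop}

\begin{proof}
Products of chains have the normalized matching property~\cite{En}, so $|\nabla X|>|X|$ for nonempty $X\subseteq P_t$ with $t<r$. If an antichain has points below level $r$, replacing its lowest layer by the upper shadow therefore gives a larger antichain. The dual step applies above level $r+\eps$. Repeating these steps, we reach an antichain in $P_r\cup P_{r+\eps}$. By Lemma~\ref{lem:shadow}, it has at most $d$ points, with equality only for $P_r$ and $P_{r+\eps}$. This proves the first assertion.

An antichain $A$ of size $d-1$ needs at most one step. If it needs one, then up to duality $A=S\cup(L\setminus\nabla S)$, where $S\subseteq P_{r-1}$ and $|\nabla S|=|S|+1$. By Lemma~\ref{lem:shadow}, there are $2\sum_i\binom{a_i+1}2+2(1-\eps)$ antichains of this kind.

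If $\eps=0$, exactly $d$ antichains need no step, and the total is $z+2$.
If $\eps=1$ and $A$ needs no step, put $S=A\cap P_r$. There are $d$ choices of $A$ with $S=\varnothing$. Otherwise $|\nabla S|=|S|+1$ and $A=S\cup(P_{r+1}\setminus\nabla S)$, which leaves at most $d+2\sum_i\binom{a_i+2}2$ choices. The total is at most $2z$.
\end{proof}

\begin{prop}\label{prop:second}
We have $2c_{d-2}\ge z^2+4d-5$ if $\eps=0$, and $c_{d-2}\ge z^2-4$ if $\eps=1$.
\end{prop}

\begin{proof}
For a bar $I\subseteq\Pi_i^\pm$, let $B(I)$ be the segment of $P_{r\mp1}\cap\Pi_i^\pm$ whose shadow is $I$. If $|I|\ge3$, let $B^2(I)$ be the segment of $P_{r\mp2}\cap\Pi_i^\pm$ whose shadow is $B(I)$. Consider the following antichains $B\subseteq P\setminus L$, which are all distinct:
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item the empty set;
\item $B(I)$, for a bar $I$;
\item $B(I)\cup B(I')$, for disjoint bars $I$ and $I'$;
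\item one point of $P_{r-1}$ on no upper face, or one point of $P_{r+1}$ on no lower face;
\item $B(I)\cup(I'\mp e_i)$, for a bar $I\subseteq\Pi_i^\pm$ and a segment $I'\subseteq I$;
\item $(B(I)\setminus B(I'))\cup B^2(I')$, for bars $I'\subseteq I$ with $|I'|\ge3$.
\end{enumerate}
Let $\Gamma(B)$ be the set of points of $L$ comparable with a point of $B$. It equals $I$ in (b) and (f), and $I\cup I'$ in (c). It has three points in (d). In (e) it consists of $I$ and $|I'|+1$ points of the adjacent row. Thus $|\Gamma(B)|=|B|+2$ in (c)--(f).

Let $\cF$ be the family of antichains $B\cup C$ of size $d-2$, where $B$ is listed above and $C\subseteq L\setminus\Gamma(B)$. Let $X$ and $Y$ be the numbers of sets in (c) and (d). Each bar $I$ contributes $d-|I|$ members through (b), and $\binom{|I|+1}2+\binom{|I|-1}2$ members through (e) and (f). Hence
\[
|\cF|=\binom d2+db+\sum_I(|I|-1)^2+X+Y.
\]
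The level sizes and row lengths give $Y=2\pi+\eps(2\sigma+1)$.

Two distinct sides meet only if they are $L\cap\Pi_i^+$ and $L\cap\Pi_j^-$ with $i\ne j$. They then share one point, which is an end of both. So there are $2\sum_{i\ne j}a_i(a_j+\eps)=4\pi+4\eps\sigma$ ordered pairs of intersecting bars on different sides.
On a side with $s$ points there are $\binom s2^2-2\binom s4$ such pairs, and its bars satisfy
\[
2\sum_I(|I|-1)^2=\frac{s^2(s^2-1)}6=\binom s2^2-2\binom s4+\binom s2.
\]
Therefore $2X+2\sum_I(|I|-1)^2=b^2+b-4\pi-4\eps\sigma$, where the sum is over all bars. It follows that
\begin{equation}\label{eq:F}
2|\cF|=z^2+b-d+2\eps=z^2+\rho-\pi-1+3\eps\ge z^2-1+3\eps.
\end{equation}

Let $\eps=0$. Deleting one point from $P_{r-1}$ gives an antichain of size $d-2$. It meets at least two upper faces, and it contains a point on none of them, since $P_{r-1}$ has $\pi\ge3$ such points. No member of $\cF$ contained in $P_{r-1}$ has both properties. The same holds dually for $P_{r+1}$. So $c_{d-2}\ge|\cF|+2(d-1)$.

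Let $\eps=1$ and $a=\max_ia_i$. Discard the three members of type (e) with $I=I'=L\cap\Pi_i^-$. Every other member of $\cF$ has at most $2a+2$ points above level $r$. This is less than half of $d-2=\pi+2\sigma+1\ge4a+6$. So the remaining family is disjoint from its dual, and $c_{d-2}\ge2(|\cF|-3)$.
In both cases \eqref{eq:F} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boxes}(i)]
Suppose that all zeros are real, say $-\lambda_1,\dots,-\lambda_d$ with $\lambda_i>0$. We apply Propositions~\ref{prop:first} and~\ref{prop:second}.

If $\eps=0$, then $\prod_i\lambda_i=1$, $d\ge7$, and
\[
\sum_i(\lambda_i-2)^2=(z+2)^2-2c_{d-2}-4(z+2)+4d\le1.
\]
So every $\lambda_i$ is at least $1$, and at most one equals $1$. This contradicts $\prod_i\lambda_i=1$.

If $\eps=1$, then $\prod_i\lambda_i=\frac12$, $d\ge12$, and $\sum_i\lambda_i^2=\frac14c_{d-1}^2-c_{d-2}\le4$. But the AM--GM inequality gives $\sum_i\lambda_i^2\ge d\cdot4^{-1/d}\ge6$.
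\end{proof}

\subsection{The case \texorpdfstring{$n\ge k+m-3$}{n at least k+m-3}}

Let $Q=[k]\times[m]$, with $\rk(i,j)=i+j-1$, and put $\omega(n)=\Omega_Q^\circ(n)$. By \eqref{eq:strict},
\begin{equation}\label{eq:holes}
c_{km-j}=\sum_{B\subseteq Q,\ |B|=j}\Omega^\circ_{Q\setminus B}(n).
\end{equation}
Deleting two elements can lower the height of $Q$ by two, and deleting four can lower it by three. The next lemma shows that deleting three is not much better than deleting two.

\begin{lem}\label{lem:holes}
Let $v\in Q$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $A\subseteq Q\setminus\{v\}$, then $\Omega_A^\circ(n)\le\Omega^\circ_{A\cup\{v\}}(n+1)$.
\item If $v\ne(1,1),(k,m)$, then $\Omega^\circ_{Q\setminus\{v\}}(n)\le(k+m)\,\omega(n)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Given a strict map on $A$, add $1$ to its values above $v$. Give $v$ the least positive value exceeding all values below $v$. This is an injection.

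(ii) By self-duality, we may assume that $v$ is neither $(i,m)$ with $i>1$ nor $(k,j)$ with $j>1$.
Given a strict map $f:Q\setminus\{v\}\to[n]$, choose a lower cover $v'=v-e$ of $v$ at which $f$ is largest. Put $\tilde f(v)=f(v')+1$ and
\[
\tilde f(p)=\max\{f(p),\,f(v')+\rk(p)-\rk(v')\}\qquad(p>v),
\]
and let $\tilde f=f$ elsewhere. Then $\tilde f$ is strictly order-preserving on $Q$.

If $p>v$ is not on the ray $v+e,v+2e,\dots$, then some saturated chain from $v'$ to $p$ avoids $v$, so $\tilde f(p)=f(p)$. By our assumption this applies to $p=(k,m)$. Hence $\tilde f$ maps into $[n]$.
Along the ray, $f-\rk$ increases weakly and is at least $f(v')-\rk(v')-1$. So $\tilde f-f$ equals $1$ on an initial part of the ray and $0$ elsewhere. Thus $f$ is determined by $\tilde f$ and this initial part, for which there are fewer than $k+m$ possibilities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boxes}(ii)]
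Put $N=n+3\ge k+m$. Every three-element set $B$ contains some $v\ne(1,1),(k,m)$. Insert the other two elements by Lemma~\ref{lem:holes}(i), and then $v$ by part~(ii). With \eqref{eq:holes}, this gives
\[
c_{km-3}\le\binom{km}3(k+m)\,\omega(n+2)<N^7\omega(n+2).
\]
Restrict a strict map $Q\to[n+2]$ to the complement of $\{(1,1),(k,m)\}$. Its values then lie in $\{2,\dots,n+1\}$. Likewise, a strict map $Q\to[n+3]$ takes values in $\{3,\dots,n+2\}$ outside $\{(1,1),(1,2),(2,1),(k,m)\}$. Each forgotten value has at most $N$ possibilities, so
\[
c_{km-2}\ge N^{-2}\omega(n+2),\qquad c_{km-4}\ge N^{-4}\omega(n+3).
\]
Put $u=N-k-m\ge0$. Subtracting the rank turns a strict map $Q\to[n+2]$ into an order-preserving map $Q\to\{0,\dots,u\}$. Hence $\omega(n+2)=\cN_{[u]\times Q}(1)$, and \eqref{eq:proctor} yields
\[
\frac{\omega(n+3)}{\omega(n+2)}=\prod_{i=1}^k\frac{u+i+m}{u+i}\ge\Bigl(\frac N{N-m}\Bigr)^k\ge e^{km/N}.
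\]
Therefore $c_{km-2}\,c_{km-4}/c_{km-3}^2>N^{-20}e^{km/N}\ge1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:density}]
The sorted triples with $k\le2$ or $km<20(M+3)\log(M+3)$ number $O(M^2\log^2M)$. Theorem~\ref{thm:boxes} applies to all other triples. Part~(ii) applies whenever one side is at least the sum of the other two, which happens for a proportion $\frac12+o(1)$ of the boxes.
\end{proof}

\begin{exm}
Log-concavity already fails for $[8]\times[8]\times[13]$. Here $\eps=0$ and $(a_1,a_2,a_3)=(6,6,1)$, so Proposition~\ref{prop:first} gives $c_{62}=1$ and $c_{61}=150$.
For $B=\{(1,1),(1,2),(2,1),(8,8)\}$, the poset $Q\setminus B$ is graded with twelve ranks. Its strict maps to $[13]$ correspond to its ideals, of which there are $\binom{16}8-17=12853$. Using $B$ and its dual in \eqref{eq:holes}, we get $c_{60}\ge25706>150^2$.
\end{exm}

\subsection{An exceptional real-rooted family}

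\begin{prop}\label{prop:33n}
For all sufficiently large $n$, the zeros of $\cN_{[3]\times[3]\times[n]}(x)$ are simple and negative.
\end{prop}

\begin{proof}
Let $g_j$ be the total number of linear extensions of the $j$-element subposets of $[3]\times[3]$. By \eqref{eq:strict} and \eqref{eq:stanley}, the polynomials $\cN_{[3]\times[3]\times[n]}(x/n)$ have degree at most nine and converge to $g(x)=\sum_jg_jx^j/j!$. A finite count gives
\[
(g_0,\dots,g_9)=(1,9,45,149,344,560,632,472,210,42).
\]
(In the terminology of~\cite[Theorem~3]{LW}, the numbers of linear extensions of $[3]\times[3]$ with $f=0,2,3,4,5,6,7$ fixed labels are $1,9,2,17,4,7,2$, and each contributes $\binom{9-f}{j-f}$ to $g_j$.) Thus $60480\,g(x)$ equals
\begin{multline*}
60480+544320x+1360800x^2+1501920x^3+866880x^4\\
+282240x^5+53088x^6+5664x^7+315x^8+7x^9.
\end{multline*}
This alternates in sign at $0,-\frac12,-1,-2,-\frac{57}{20},-3,-7,-8,-10,-\infty$; its value at $-\frac{57}{20}$ is about $52.3$. The nine sign changes persist for large $n$.
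\end{proof}

\appendix
\section{The shadow classification}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:shadow}]
Put $M=P_t$, $M'=P_{t+1}$, $\gamma=|M'|-|M|$ and $\delta(S)=|\nabla S|-|S|$. Then $\gamma=1+\eps$ if $t=r-1$, and $\gamma=0$ if $t=r$. No point of $M\cup M'$ lies on two upper faces. Connectedness refers to the cover graph on $M\cup M'$.

\medskip\noindent\emph{Step 1. Sets that miss an upper face.}
Suppose $S\cap\Pi_1^+=\varnothing$. Then $S+e_1\subseteq\nabla S$, so $\delta(S)=|\nabla S\setminus(S+e_1)|$. Choose $p\in S$ with $p_1$ minimal. At least one of $p+e_2$ and $p+e_3$ lies in $P$, and neither lies in $S+e_1$. Hence $\delta(S)\ge1$.

If $\delta(S)=1$, only one of them lies in $P$. We may assume that $p\in\Pi_2^+$ and $\nabla S=(S+e_1)\cup\{p+e_3\}$. Suppose that $S\not\subseteq\Pi_2^+$, and choose $q\in S\setminus\Pi_2^+$ with $q_1$ minimal. Put $q'=q+e_3$ if $q\notin\Pi_3^+$, and $q'=q+e_2$ otherwise. Then $q'\in\nabla S\setminus\Pi_2^+$; in the second case this holds because $q'\in\Pi_3^+$. So $q'-e_1\in S\setminus\Pi_2^+$, contrary to the choice of $q$. Thus $S\subseteq\Pi_2^+$. Now $\delta(S)$ counts the maximal segments of $S$, so $S$ is a segment.

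We also need the dual statement for a nonempty set $T\subseteq M'$ that misses a lower face. No point of $M'$ lies on two lower faces, so $|\Delta T|\ge|T|+1$. If $t=r$, the same is true of the points of $M$, and equality forces $T$ to be a segment on a lower face.

\medskip\noindent\emph{Step 2. Connected sets that meet all upper faces.}
Suppose that $S\cup\nabla S$ is connected and that $S$ meets all three upper faces. Put $T=M'\setminus\nabla S$. Then $T\cup\Delta T$ is disjoint from $S\cup\nabla S$, and
\begin{equation}\label{eq:complement}
\delta(S)=\gamma+\bigl(|\Delta T|-|T|\bigr)+|M\setminus(S\cup\Delta T)|.
\end{equation}

Represent each $p\in P$ by the cube $\prod_i[p_i-1,p_i]$, and cut the box with the plane $x_1+x_2+x_3=t-1$. The section is a convex hexagon, tiled by one triangle for each point of $M\cup M'$. Two triangles share an edge exactly when their points form a cover. The side $x_i=n_i$ is bordered by the triangles of $M\cap\Pi_i^+$, and the side $x_i=0$ by those of $M'\cap\Pi_i^-$. These two kinds of sides alternate around the hexagon.

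The connected set $S\cup\nabla S$ joins the three sides $x_i=n_i$, so it separates the three sides $x_i=0$ from one another. Hence, in each component of $T\cup\Delta T$, the points of $T$ meet at most one lower face. By the dual of Step~1, each component contributes at least $1$ to $|\Delta T|-|T|$.

Now \eqref{eq:complement} gives $\delta(S)\ge0$, with equality only if $\gamma=0$ and $S=M$. It also leaves only two possibilities when $\delta(S)=1$. Either $T=\varnothing$ and $|M\setminus S|=1-\gamma$, or $\gamma=0$, $T$ is a segment on a lower face, and $S=M\setminus\Delta T$. These are the cases (ii) and (iii).

\medskip\noindent\emph{Step 3. Arbitrary sets.}
The function $\delta$ is additive over the components of $S\cup\nabla S$. If there are at least two components, each contributes at least $1$ by Steps~1 and~2, so $\delta(S)\ge2$. If there is only one, Steps~1 and~2 give the lemma directly.
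\end{proof}

\end{document}
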